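# A polynomial half-integral Menger theorem for acyclic digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-integral linkages under a connectivity hypothesis that concerns only the terminal pairs. Let $(s_1,t_1),\dots,(s_k,t_k)$ be pairs of vertices in an acyclic digraph. We show that if no pair can be separated by fewer than $L(k)=O(k^{270})$ vertices, then all $k$ pairs can be joined by paths that use each vertex at most twice. The paths can be found in deterministic polynomial time, with $k$ part of the input. Equivalently, a fractional routing of congestion $k^{-O(1)}$ in an acyclic digraph can be rounded to congestion two, however large the digraph is. No amount of connectivity suffices for congestion one, and for congestion $r\ge3$ connectivity $k^{1+5/(r-2)}+2k$ is enough. For each $\epsilon<1$, half-integral feasibility remains NP-complete when every pair has connectivity $\epsilon k$.

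## 1 Introduction

An *instance* $(G,S,T)$ consists of a digraph $G$ and two sequences $S=(s_1,\dots,s_k)$ and $T=(t_1,\dots,t_k)$, each of $k$ distinct vertices, with $s_i\ne t_i$ for all $i$. A *solution of congestion $r$* consists of directed paths $P_1,\dots,P_k$, with $P_i$ from $s_i$ to $t_i$, such that no vertex lies on more than $r$ of them. Solutions of congestion one and two are called *integral* and *half-integral*. The instance is *half-integrally feasible* if it has a half-integral solution.

Deciding whether an integral solution exists is NP-complete for $k=2$ [9], and Thomassen [17] showed that high strong connectivity does not help. Edwards, Muzi and Wollan [7] proved that it does help for half-integral solutions: if the strong connectivity of $G$ is large in terms of $k$, then every instance on $G$ is half-integrally feasible.

Strong connectivity asks for many paths between all pairs of vertices, in both directions. The condition suggested by Menger's theorem is much weaker. Call an instance *locally $L$-connected* if, for each $i$, no set of fewer than $L$ vertices outside $\{s_i,t_i\}$ meets every path from $s_i$ to $t_i$. Does local connectivity already force a half-integral solution, and is a polynomial amount enough?

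The method of [7] routes the paths through a bramble, which is a family of strongly connected subgraphs that pairwise touch. An acyclic digraph has no nontrivial bramble, so there the method gives nothing. Our main result answers both questions for acyclic digraphs.

**Theorem 1.** *Let $L(k)=10^{88}k^{270}+2k$. Every locally $L(k)$-connected instance $(G,S,T)$ with $G$ acyclic is half-integrally feasible. Moreover, a solution can be found deterministically in time $|V(G)|^{O(1)}$, where the exponent does not depend on $k$.*

Congestion two is optimal. Direct the edges of an $L\times L$ grid rightwards and downwards. Join $s_1$ to the left column, the right column to $t_1$, $s_2$ to the top row, and the bottom row to $t_2$. This instance is acyclic and locally $L$-connected, and by planarity it has no integral solution.

Theorem 1 can also be read as a rounding theorem. A *fractional solution of congestion $\gamma$* consists of a unit flow from $s_i$ to $t_i$ for each $i$, such that the total flow through each vertex is at most $\gamma$. Flow that starts or ends at the vertex is not counted. Such a solution makes the instance locally $(1/\gamma)$-connected, so we obtain the following.

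**Corollary 2.** *An acyclic instance with a fractional solution of congestion $1/L(k)$ is half-integrally feasible.*

Conversely, a locally $kL$-connected instance has a fractional solution of congestion $1/L$. Hence the corollary and the theorem are equivalent up to a factor of $k$.

With slightly higher congestion the proof is much shorter, and the bound approaches linear.

**Theorem 3.** *Let $r\ge3$. Every acyclic instance that is locally $(k^{1+5/(r-2)}+2k)$-connected has a solution of congestion $r$.*

In the other direction, the hardness theorem of [7] has an acyclic analogue.

**Theorem 4.** *For every fixed $0<\epsilon<1$, it is NP-complete to decide whether an acyclic, locally $\epsilon k$-connected instance is half-integrally feasible.*

Earlier work has concentrated on strong connectivity. Campos, Costa, Lopes and Sau [4] showed that strong connectivity $k$ suffices in the presence of a large bramble of congestion two. Lopes and Sau [13] proved that polynomial strong connectivity gives congestion eight. Campos, Lopes, Nogueira and Sau [5] recently reduced this to congestion two. All three results use brambles. Without a connectivity hypothesis, half-integral feasibility is NP-complete for a fixed number of pairs [3]. On acyclic digraphs it is W[1]-hard with parameter $k$ [2], as is integral feasibility [16].

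Randomized rounding [14] gives congestion two when the fractional congestion is below about $|V(G)|^{-1/3}$. For the problem of routing as many pairs as possible with congestion $r$, the flow relaxation in digraphs has integrality gap $|V(G)|^{\Omega(1/r)}$ [6]. In Corollary 2 the loss depends only on the number of pairs. We know of no published bound of this kind for congestion two.

We have not been able to remove the hypothesis that $G$ is acyclic. We conjecture that local connectivity $O(k)$ suffices in every digraph. We have made no attempt to optimize the exponent in Theorem 1.

The proof has two steps. First, we choose $L$ disjoint paths for each pair so that their union has at most $k^2L^3$ vertices where paths merge. This cubic bound is essentially due to Langberg, Sprintson and Bruck [12], who proved it in the setting of network coding; see also Han [10]. We then select one path for each pair at random, an idea used for linkages by Reed and Wood [15]. Four given paths are all selected with probability $L^{-4}$, so the cubic bound yields Theorem 3. Three given paths are all selected with probability $L^{-3}$, which exactly cancels the bound. The expected number of triple intersections is then polynomial in $k$, and increasing $L$ does not reduce it.

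The second step, which is the main contribution, repairs these intersections. We cut the digraph into slices, each of which contains a triple intersection with small probability $p$. Theorem 9 shows that a slice can be repaired except with probability $O(kp^{22/21})$. The exponent exceeds one, so with polynomially many slices all of them can be repaired simultaneously.

Section 2 proves the cubic bound, and Section 3 gives the tools for rerouting. Theorem 9 is proved in Section 4, Theorems 1 and 3 in Section 5, and Theorem 4 in Section 6.

## 2 Linkages with few merges

From now on all digraphs are acyclic and carry a fixed topological order $<$. Every walk is then a path, and a path that contains two vertices $x<y$ runs from $x$ to $y$.

A *linkage of order $L$ from $A$ to $B$* is a set of $L$ pairwise disjoint paths from $A$ to $B$. A path may consist of a single vertex. A *merge* of a digraph is a vertex of in-degree at least two. For completeness we prove the cubic bound of [12] in the form that we need.

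**Lemma 5.** *Suppose that $G$ contains a linkage of order $L$ from $A_i$ to $B_i$ for each $i\in[k]$. Then these linkages can be chosen, in polynomial time, so that their union has at most $k^2L^3$ merges.*

*Proof.* We may assume that $|A_i|=|B_i|=L$. Let $H$ be an edge-minimal spanning subgraph that contains such a linkage for every $i$. Every edge of $H$ is *essential* for some $i$, meaning that it belongs to every linkage of order $L$ from $A_i$ to $B_i$ in $H$.

A linkage uses at most one edge entering any vertex. So for each merge $v$ of $H$ there are indices $i<j$ and distinct edges $e_v,f_v$ entering $v$, essential for $i$ and $j$ respectively. It suffices to show that each pair $i<j$ arises from at most $2L^3$ merges. Fix $i$ and $j$, and fix linkages $\mathcal P$ and $\mathcal Q$ for them in $H$.

Form a bipartite graph with two nodes $v^-,v^+$ for each vertex $v$. It has an edge $u^+v^-$ for each edge $uv$ of $H$, and an edge $v^+v^-$ for each vertex $v$. Put
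$$M(\mathcal P)=\{u^+v^-:uv\in E(\mathcal P)\}\cup\{v^+v^-:v\notin V(\mathcal P)\}.$$
This is a matching. It misses exactly the nodes $v^-$ with $v\in A_i$ and the nodes $v^+$ with $v\in B_i$. Since $H$ is acyclic, every matching that misses exactly these nodes comes from a linkage of order $L$ from $A_i$ to $B_i$. Therefore no $M(\mathcal P)$-alternating cycle contains an edge essential for $i$. The same holds for $M(\mathcal Q)$ and $j$.

The symmetric difference of the two matchings consists of alternating cycles and at most $2L$ paths. If $v$ is a merge assigned to $i$ and $j$, then it contains both $e_v$ and $f_v$. So $v^-$ lies on one of these paths, say $W$. Label $v$ by $(a,b,W)$, where $a\in\mathcal P$ and $b\in\mathcal Q$ contain $v$. There are at most $2L^3$ labels.

Suppose that two merges $u<v$ have the same label. The subpath of $W$ from $u^-$ to $v^-$ has even length. By symmetry between $i$ and $j$, we may assume that it begins with $e_u$ and ends with $f_v$. Orient the edges of $M(\mathcal P)$ from minus nodes to plus nodes, and all other edges in the opposite way. The subpath is then directed from $u^-$ to $v^-$. If $u=w_0,\dots,w_\ell=v$ is the part of $a$ between $u$ and $v$, then
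$$w_\ell^-,\ w_{\ell-1}^+,\ w_{\ell-1}^-,\ \dots,\ w_0^+,\ w_0^-$$
is a directed walk from $v^-$ to $u^-$. So $e_u$ lies on a directed cycle. This cycle is $M(\mathcal P)$-alternating, a contradiction. ∎

We will use the lemma through the following observation.

$(*)$ *If several paths of a digraph have a common vertex, then their first common vertex is a merge or is the first vertex of one of the paths.*

Indeed, otherwise its unique in-neighbour would lie on all of the paths.

## 3 Rerouting two paths

Let $a$ and $b$ be intersecting paths with first common vertex $f$, and let $v\in a\cap b$. A path $h$ *bridges $v$ for $(a,b)$* if $v\notin h$ and there are vertices $x,y\in a\cap h$ with
$$f\le x<v<y.$$

The first lemma removes all bridged intersections at once. It leaves both paths unchanged up to $f$, which allows us to keep track of their ends.

**Lemma 6.** *Let $a$ and $b$ be intersecting paths, and let $\mathcal D$ be a set of paths. In the union of $a$, $b$ and $\mathcal D$ there are paths $a'$ and $b'$, with the same ends as $a$ and $b$ respectively, such that every vertex of $a'\cap b'$ lies in $a\cap b$ and is bridged for $(a,b)$ by no member of $\mathcal D$. They can be found in polynomial time.*

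*Proof.* Work in the union, and let $z_a$ and $z_b$ be the last vertices of $a$ and $b$. Let $Z$ be the set of vertices that lie on every path from $f$ to $\{z_a,z_b\}$. Then $f\in Z\subseteq a\cap b$. If $h\in\mathcal D$ bridges $v$ with vertices $x$ and $y$, we can avoid $v$ by following $a$ from $f$ to $x$, then $h$ to $y$, and then $a$ to $z_a$. So no vertex of $Z$ is bridged.

Give the vertices of $Z$ capacity two and all other vertices capacity one. Add a sink, with one edge of capacity one from $z_a$ and another from $z_b$. The remaining edges have unlimited capacity. Removing a single vertex outside $Z$, or a single edge into the sink, does not separate $f$ from the sink. Hence there is an integral flow of value two. It consists of a path from $f$ to $z_a$ and a path from $f$ to $z_b$, and these meet only in $Z$.

Prepend to them the parts of $a$ and $b$ before $f$. Those parts are disjoint, and all their vertices precede $f$, so they create no further intersection. ∎

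The second lemma shows that bridges exist whenever triple intersections are plentiful.

**Lemma 7.** *Let $a$ be a path, let $b_1,b_2$ be disjoint paths, and let $c_1,c_2,c_3$ be pairwise disjoint paths. Suppose that $v_{ij}\in a\cap b_i\cap c_j$ for all $i\in[2]$ and $j\in[3]$. Then some $v_{ij}$ is bridged for $(a,b_i)$ by one of $b_1,b_2,c_1,c_2,c_3$.*

*Proof.* Suppose not. The six vertices are distinct. Let $f_i$ be the first common vertex of $a$ and $b_i$.

Assume that $v_{ij}<v_{il}$. The path $c_j$ contains $v_{ij}\ge f_i$ and avoids $v_{il}$. As it does not bridge $v_{il}$, it contains no vertex of $a$ after $v_{il}$. Thus
$$v_{ij}<v_{il}\quad\Longrightarrow\quad v_{1j},\,v_{2j}<v_{il}.$$
We cannot have both $v_{1j}<v_{1l}$ and $v_{2l}<v_{2j}$, since these would give $v_{2j}<v_{1l}$ and $v_{1l}<v_{2j}$. So we may renumber the paths $c_j$ in such a way that $v_{ij}<v_{i'l}$ whenever $j<l$, for all $i$ and $i'$.

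By symmetry, assume that $v_{12}<v_{22}$. Then
$$f_2\le v_{21}<v_{12}<v_{22}<v_{13}.$$
The path $b_1$ contains $v_{12}$ and $v_{13}$ and avoids $v_{22}$. So it bridges $v_{22}$ for $(a,b_2)$, a contradiction. ∎

We combine Lemma 7 with a special case of the Kővári–Sós–Turán theorem.

**Lemma 8** ([11])**.** *Consider a bipartite graph with parts $B$ and $C$, each of size $n$. If no two vertices of $B$ have three common neighbours, then the graph has at most $3n^{3/2}$ edges.*

## 4 Systems with few conflicts

A *$(k,L)$-system* is a sequence $\mathcal P_1,\dots,\mathcal P_k$ of linkages of order $L$. Their paths are called *lanes*. Lanes of different linkages count as distinct even if they coincide as paths.

A *transversal* contains exactly one lane from each linkage, and a *partial transversal* contains at most one. The *weight* of a partial transversal $F$ is $L^{-|F|}$, which is the probability that a uniformly random transversal contains $F$. The weight of a family of partial transversals is the sum of their weights.

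A *conflict* is a set of three lanes with a common vertex. Every conflict is a partial transversal. A transversal is *repairable* if its lanes can be replaced by paths in the union of the system, with the same respective ends, so that no vertex lies on three of them.

**Theorem 9.** *Let $k\ge3$, $q\ge2$ and $L\ge k^6q^{44}$ be integers. Suppose that the conflicts of a $(k,L)$-system have total weight at most $q^{-21}$. Then there is a family $\mathcal F$ of partial transversals, each of size at most six and of total weight at most $50k\,q^{-22}$, such that every transversal containing no member of $\mathcal F$ is repairable. The family and the repairs can be computed in polynomial time.*

Fix such a system for the rest of the section. For distinct lanes $a$ and $b$, define
$$\lambda(a)=\frac{\#\{\text{conflicts containing }a\}}{L^2},\qquad \lambda(a,b)=\frac{\#\{\text{conflicts containing }a\text{ and }b\}}{L}.$$
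Two lanes *meet on* a path if they have a common vertex on that path. Thus the pairs of other lanes that meet on $a$ have total weight $\lambda(a)$. Likewise, the other lanes that intersect $a\cap b$ have total weight $\lambda(a,b)$.

A lane $a$ is *busy* if $\lambda(a)>q^{-6}$, and *quiet* if $\lambda(a)\le q^{-14}$. A pair $\{a,b\}$ is *tight* if $\lambda(a,b)>q^{-1}$. There are at most $L^3q^{-21}$ conflicts, and each contains three lanes and three pairs. Counting gives:

- the busy lanes have total weight at most $3q^{-15}$;
- the lanes that are not quiet have total weight at most $3q^{-7}$;
- the tight pairs have total weight at most $3q^{-20}$.

Here is an outline of the proof. A random transversal that contains a conflict usually has a single source of trouble: one busy lane, one tight pair, or one isolated conflict. We replace a busy lane by a path that runs mostly along quiet lanes. In the other two cases we reroute two lanes by Lemma 6, using Lemma 7 to show that the required bridges nearly always exist.

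In each case we *forbid* the configurations that would spoil the repair, and $\mathcal F$ consists of the forbidden sets. Only partial transversals are ever forbidden; we leave this restriction implicit.

### 4.1 A busy lane

**Lemma 10.** *We can forbid sets of total weight at most $18k\,q^{-22}$ so that every transversal with a busy lane and no forbidden subset is repairable.*

*Proof.* Let $a\in\mathcal P_i$ be busy. Let $\mathcal Q$ be the set of quiet lanes outside $\mathcal P_i$, and put $m=\lceil L/q^7\rceil$. We construct a path $R$ with the same ends as $a$.

Start at the first vertex of $a$, and suppose that we have reached a vertex $u$ of $a$. If the part of $a$ from $u$ onwards meets fewer than $m$ lanes of $\mathcal Q$, follow it to the end. Otherwise, let $I$ be the shortest subpath of $a$ that starts at $u$ and meets at least $m$ lanes of $\mathcal Q$. It meets fewer than $m+k$ of them. Among these lanes, choose $h$ whose last vertex $y$ on $a$ is as late as possible. Follow $a$ to a vertex of $I\cap h$, and then follow $h$ to $y$. We call $h$ a *helper*. Unless $y$ is the last vertex of $a$, move to the next vertex of $a$ and repeat.

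No lane of $\mathcal Q$ that meets $I$ has a vertex on $a$ after $y$. Each round therefore disposes of at least $m$ lanes, and there are at most $kL/m\le kq^7$ helpers. The vertices of $R$ lie on the helpers and on at most $kq^7+1$ subpaths of $a$. Each of these subpaths meets fewer than $m+k\le 2L/q^7$ lanes of $\mathcal Q$.

Forbid the union of $\{a\}$ with each of the following sets of lanes outside $\mathcal P_i$:

1. a single lane that is a helper or is not quiet;
2. two quiet lanes, neither of them a helper, that meet on $R$;
3. a conflict.

Suppose that a transversal contains $a$ and no forbidden set. Then no two of its other lanes meet on $R$, and no three of them have a common vertex. So replacing $a$ by $R$ repairs it.

The sets of type 1 have weight at most $kq^7/L+3q^{-7}\le4q^{-7}$. The sets of type 2 meet on a helper or on one of the subpaths of $a$, so their weight is at most
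$$kq^7\cdot q^{-14}+(kq^7+1)\cdot\tfrac12(2q^{-7})^2\le4kq^{-7}.$$
The sets of type 3 have weight at most $q^{-21}$. These three bounds sum to at most $6kq^{-7}$. Multiplying by the weight $3q^{-15}$ of the busy lanes proves the lemma. ∎

### 4.2 A tight pair

**Lemma 11.** *We can forbid sets of total weight at most $15k\,q^{-22}$ so that every transversal with a tight pair, no busy lane and no forbidden subset is repairable.*

*Proof.* Put $t=q^4$. We make two kinds of partition.

- In each linkage, divide the lanes that are not busy into blocks of size $t$, with fewer than $t$ left over. Write $C(c)$ for the block containing $c$. Forbid $\{c\}$ for each leftover lane $c$.
- For each $a\in\mathcal P_i$ that is not busy and each $j>i$, consider the lanes $b\in\mathcal P_j$ that are not busy and form a tight pair with $a$. Divide them into blocks of size $t$, with fewer than $t$ left over. Write $B(a,b)$ for the block containing $b$. Forbid $\{a,b\}$ for each leftover lane $b$.

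The sets forbidden so far have weight at most $k^2t/L\le q^{-22}$.

Now let $a\in\mathcal P_i$ and $b\in\mathcal P_j$ be such that $B(a,b)$ is defined. In what follows, $c,d,e$ denote lanes outside $\mathcal P_i\cup\mathcal P_j$. Forbid:

1. $\{a,b,c\}$, if $C(c)$ is defined and some vertex of $a\cap b\cap c$ is bridged for $(a,b)$ by no lane of $B(a,b)\cup C(c)$;
2. $\{a,b,c,d\}$, if $c$ and $d$ meet on $a$ or on a lane of $B(a,b)$;
3. $\{a,b,c,d,e\}$, if $C(e)$ is defined and $c$ and $d$ meet on a lane of $C(e)$.

To bound type 1, fix $a$, a block $B=B(a,b)$, and a block $C$ of the first kind in a third linkage. Consider the bipartite graph of pairs in $B\times C$ that form a set of type 1 with $a$. By Lemma 7, no two lanes of $B$ have three common neighbours. By Lemma 8, at most a fraction $3t^{-1/2}=3q^{-2}$ of the pairs are edges. The tight pairs have weight at most $3q^{-20}$, and all single lanes together have weight $k$. So type 1 has weight at most $9kq^{-22}$.

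Neither $a$ nor any lane in a block is busy. Hence type 2 has weight at most
$$3q^{-20}(t+1)q^{-6}\le6q^{-22},$$
and type 3 has weight at most
$$3q^{-20}\cdot k\cdot tq^{-6}=3kq^{-22}.$$
The total is at most $(12k+7)q^{-22}\le15kq^{-22}$.

Consider a transversal as in the statement, with tight pair $a\in\mathcal P_i$, $b\in\mathcal P_j$, where $i<j$. The block $B(a,b)$ is defined, and so is $C(c)$ for each of the other lanes $c$ of the transversal. Let $\mathcal D$ consist of all lanes in these blocks that are not in the transversal. Replace $a$ and $b$ by the paths $a'$ and $b'$ of Lemma 6. Suppose that a vertex $v$ now lies on three paths. There are three cases.

*The vertex $v$ lies on $a'$, $b'$ and another lane $c$.* Then $v\in a\cap b\cap c$. Since the transversal contains no set of type 1, some lane of $B(a,b)\cup C(c)$ bridges $v$. This lane avoids $v$, so it is neither $b$ nor $c$, and it therefore belongs to $\mathcal D$. This contradicts Lemma 6.

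*The vertex $v$ lies on $a'$ or $b'$, and on two other lanes $c$ and $d$.* Since there is no set of type 2, $v$ lies on a lane $h\in C(e)\setminus\{e\}$ for some lane $e$ of the transversal other than $a$ and $b$. As $h$ and $e$ are disjoint, $e\notin\{c,d\}$. This gives a set of type 3.

*The vertex $v$ lies on three other lanes $c$, $d$ and $e$.* Since $e\in C(e)$, this also gives a set of type 3.

So the transversal is repaired. ∎

### 4.3 An isolated conflict

**Lemma 12.** *We can forbid sets of total weight at most $14q^{-22}$ so that every transversal with no busy lane, no tight pair and no forbidden subset is repairable.*

*Proof.* Call a conflict *mild* if it contains no busy lane and no tight pair. Write its lanes as $a,b,c$, in the order of the indices of their linkages. A *remedy* for it is a set $\mathcal D$ of at most three lanes from the linkages of $b$ and $c$ such that:

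- $c\notin\mathcal D$, and no lane of $\mathcal D$ is busy or forms a tight pair with $c$;
- every vertex of $a\cap b\cap c$ is bridged for $(a,b)$ by a lane of $\mathcal D$.

We claim that few mild conflicts lack a remedy. Fix a lane $a$ and two later linkages. Suppose that they contain distinct lanes $b_1,b_2$ and $c_1,c_2,c_3$, respectively, such that all six sets $\{a,b_i,c_j\}$ are mild conflicts with no remedy.

For each $i$ and $j$, consider the three lanes among these five other than $b_i$ and $c_j$. They satisfy the first condition for a remedy: $b_{3-i}$ lies in a mild conflict with $c_j$, and the other two are disjoint from $c_j$. So they fail the second condition, at some vertex $v_{ij}\in a\cap b_i\cap c_j$. Neither $b_i$ nor $c_j$ bridges $v_{ij}$, because both contain it. This contradicts Lemma 7.

By Lemma 8, there are therefore at most $\binom k3\cdot L\cdot3L^{3/2}$ mild conflicts with no remedy. Forbid them. Their weight is at most $k^3L^{-1/2}\le q^{-22}$.

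For every other mild conflict, fix a remedy $\mathcal D$ and put $X=\{a,b,c\}\cup\mathcal D$, so that $|X|\le6$. Forbid the union of $\{a,b,c\}$ with each of the following sets of lanes from the remaining $k-3$ linkages:

1. a single lane that intersects $a\cap b$, or that intersects $x\cap c$ for some $x\in X\setminus\{c\}$;
2. two lanes that meet on a lane of $X$;
3. a conflict.

Type 1 involves at most six pairs, none of them tight, so it has weight at most $6q^{-1}$. Type 2 has weight at most $6q^{-6}$, and type 3 has weight at most $q^{-21}$. The mild conflicts have weight at most $q^{-21}$. Hence all the sets forbidden in this proof have total weight at most $14q^{-22}$.

Consider a transversal as in the statement. If it contains no conflict, there is nothing to repair. Otherwise it contains a mild conflict $\{a,b,c\}$, which has a remedy $\mathcal D$. Replace $a$ and $b$ by the paths $a'$ and $b'$ of Lemma 6. These paths lie in the union of $X\setminus\{c\}$.

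By the definition of a remedy, $a'\cap b'\cap c$ is empty. A vertex on two of $a',b',c$ and on one further lane would give a set of type 1. A vertex on one of $a',b',c$ and on two further lanes would give a set of type 2. A vertex on three further lanes would give a set of type 3. So the transversal is repaired. ∎

*Proof of Theorem 9.* Let $\mathcal F$ consist of the sets forbidden in Lemmas 10, 11 and 12. These lemmas cover all transversals, and
$$18k+15k+14\le50k.$$
Every forbidden set has at most six lanes. The replacement paths in Lemma 10 are constructed greedily, the blocks are arbitrary, and remedies can be found by trying all sets of at most three lanes. Each repair uses at most one flow computation. Hence the whole construction takes polynomial time. ∎

## 5 Proofs of Theorems 1 and 3

We first prove a version of Theorem 1 for sets of vertices.

**Theorem 13.** *Let $G$ be acyclic, and let $L\ge10^{88}k^{270}$ be an integer. Suppose that $G$ contains a linkage of order $L$ from $A_i$ to $B_i$ for each $i\in[k]$. Then one can find, in polynomial time, a path from $A_i$ to $B_i$ for each $i$ such that no vertex lies on three of these paths.*

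*Proof.* We may assume that $k\ge3$. Put
$$q=100k^6,\qquad N=k^5q^{21}.$$
Then $L\ge k^6q^{44}\ge N$. By Lemma 5, choose the linkages $\mathcal P_1,\dots,\mathcal P_k$ so that their union $H$ has at most $k^2L^3$ merges. Divide the topological order into $N$ intervals, called *slices*, each containing at most $k^2L^3/N+1$ merges.

Each lane meets each slice in a subpath, which we call its *piece*. If a piece is empty, represent it by a new isolated vertex. In each slice the pieces form a $(k,L)$-system.

A vertex lies on at most one lane of each linkage, so it is common to at most $\binom k3$ conflicts. By $(*)$, the number of conflicts among the pieces in one slice is at most
$$\binom k3\left(\frac{k^2L^3}{N}+1+kL\right)\le\frac{k^5L^3}{N}=\frac{L^3}{q^{21}}.$$
Thus Theorem 9 applies in every slice. Identify each piece with its lane, and take the union of the $N$ families that the theorem provides. Its weight is at most
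$$N\cdot50k\,q^{-22}=\frac{50k^6}{q}=\frac12.$$

So a uniformly random transversal contains at most $1/2$ of a member of this union in expectation, and some transversal contains none. We find one by the method of conditional expectations [1], choosing one lane at a time. This takes polynomial time, since the members have size at most six and $N\le L\le|V(G)|$.

Now repair this transversal in each slice. A repair stays within its slice and preserves the ends of every piece. The repaired pieces of each lane therefore join up, along the edges of that lane between slices, to form a path with the same ends as the lane. Every vertex belongs to exactly one slice, so it lies on at most two of these paths. ∎

*Proof of Theorem 1.* If $s_it_i$ is an edge, use it as $P_i$ and set that pair aside. For each remaining pair, Menger's theorem gives $L(k)$ internally disjoint paths from $s_i$ to $t_i$. At most $2k-2$ of them have a terminal as an internal vertex. The interiors of the others form a linkage of order at least $10^{88}k^{270}$ in $G-(S\cup T)$, from the out-neighbours of $s_i$ to the in-neighbours of $t_i$.

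Apply Theorem 13 to these linkages, and add $s_i$ and $t_i$ to the $i$th path. A terminal is the first vertex of at most one path, the last vertex of at most one path, and an internal vertex of none. So the solution is half-integral. ∎

*Proof of Theorem 3.* Put $L=\lceil k^{(r+3)/(r-2)}\rceil$. As in the preceding proof, it suffices to route between the end sets of $k$ linkages of order $L$ in $G-(S\cup T)$. Choose the linkages by Lemma 5, and select a uniformly random transversal.

By $(*)$, the probability that $r+1$ of its lanes have a common vertex is at most
$$\binom{k}{r+1}\frac{k^2L^3+kL}{L^{r+1}}\le\frac{2k^{r+3}}{(r+1)!\,L^{r-2}}<1.$$
Hence some transversal has congestion at most $r$. ∎

Theorem 13 also applies to a digraph with cycles, provided that for each $i$ no two of the $L$ given paths meet the same strong component. Contract the strong components, apply the theorem, and expand the components again. Each component is then used by at most two paths, and these may be routed through it arbitrarily.

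## 6 Lower bounds

We use terminals to saturate the vertices that supply the connectivity, as is done in the hardness proof of [7].

*Proof of Theorem 4.* Membership in NP is clear. Deciding whether an acyclic instance has an integral solution is NP-complete when $k$ is part of the input. This is proved in [8] for edge-disjoint paths, and the vertex version follows by passing to the line digraph. Let $(G_0,S_0,T_0)$ be such an instance. After adding pendant vertices, we may assume that its terminals are distinct, that no edge enters $S_0$, and that no edge leaves $T_0$.

For each $v\in V(G_0)$, add vertices $x_v$ and $y_v$, edges $x_vv$ and $vy_v$, and the pair $(x_v,y_v)$. Every path for this pair contains $v$, and $x_vvy_v$ is such a path. Thus the resulting instance is half-integrally feasible if and only if the original instance has an integral solution. Call its pairs *old*, and let $k_1$ be their number.

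Put $M=\lceil\epsilon(k_1+1)/(1-\epsilon)\rceil$, and add vertices $w_0,\dots,w_{M+1}$. For $0\le j\le M$, add the *new* pair $(w_j,w_{j+1})$, together with $M$ paths of length two from $w_j$ to $w_{j+1}$ through new vertices. For each old pair $(s,t)$ and each $j\in[M]$, add the edges $sw_j$ and $w_jt$.

Before this last step there was no path from the sink of an old pair to the source of an old pair. Hence the final digraph is acyclic. It has $k=k_1+M+1$ pairs, each joined by at least $M\ge\epsilon k$ internally disjoint paths.

Each of $w_1,\dots,w_M$ is a terminal of two new pairs. In a half-integral solution the paths of the old pairs therefore avoid these vertices, and so they use none of the edges just added. Conversely, any half-integral solution for the old pairs extends to the new pairs along their paths of length two. Thus the final instance is half-integrally feasible if and only if $(G_0,S_0,T_0)$ has an integral solution. ∎

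Starting from a fixed infeasible instance and letting $M$ grow gives infeasible acyclic instances that are locally $(k-O(1))$-connected. The least local connectivity that forces a half-integral solution in acyclic digraphs therefore lies between $k-O(1)$ and $O(k^{270})$.
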